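\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\renewcommand{\hat}{\widehat}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Lat}{\mathbf{Lat}}
\newcommand{\DL}{\mathbf{DL}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\TSCP}{\mathbf{TSCP}}
\newcommand{\La}{\mathbf{L_a}}
\newcommand{\Lb}{\mathbf{L_b}}
\newcommand{\Lj}{\mathbf{L_j}}
\newcommand{\Lm}{\mathbf{L_m}}
\newcommand{\Lmu}{\mathbf{L}_\mu}
\newcommand{\Xa}{X_{\mathbf{a}}}
\newcommand{\Ya}{Y_{\mathbf{a}}}
\newcommand{\Va}{V_{\mathbf{a}}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

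\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Optimal functional duality for lattices]{Biadmissible pairs and \\ optimal functional duality for lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gehrke and van Gool gave a topological duality for bounded lattices which extends Stone--Priestley duality and whose dual morphisms are functions. It applies to the so-called admissible homomorphisms. We obtain a duality with the same two features for a strictly larger category, that of the homomorphisms which preserve biadmissible pairs.

\noindent This is best possible: among the order-symmetric categories containing the admissible homomorphisms, ours is the greatest to have such a duality, whatever form the dual objects take. More generally, we determine exactly which categories between the admissible homomorphisms and all homomorphisms can be accommodated.

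\noindent Lastly, we prove that a duality in which every homomorphism is dual to a function must assign at least $|L|-1$ points to each finite lattice $L$. The space of all proper filters attains this bound.
\end{abstract}

\maketitle

\section{Introduction}

Stone--Priestley duality \cite{Sto,Pri} represents a distributive lattice\footnote{Lattices have bounds $0$ and $1$ throughout, and these are preserved by homomorphisms and shared by sublattices.} by its space of prime filters, and a homomorphism by a continuous function in the opposite direction. One may ask three things of an extension to arbitrary lattices: that it cover all homomorphisms, that the dual morphisms be functions, and that the dual of a distributive lattice still be its space of prime filters. Every known duality gives up one of the three. The purpose of this paper is to find out precisely how much has to be given up.

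The dualities of Hartonas and Dunn \cite{HD}, Moshier and Jipsen \cite{MJ}, and Bezhanishvili, Dmitrieva, de Groot and Moraschini \cite{BDGM} have functions as duals of all homomorphisms, but they use all filters, even in the distributive case. A similar enlargement of the dual space is made in \cite{CHP} and \cite{Gol}. Hartung \cite{Har93} and Celani and Gonz\'alez \cite{CG} keep the prime filters and all homomorphisms, but their dual morphisms are relations. Urquhart \cite{Urq} and Hartung \cite{Har92} keep both prime filters and functions, for surjective homomorphisms. Gehrke and van Gool \cite[Theorem 4.19]{GvG} achieved this for the larger category $\La$ of \emph{admissible} homomorphisms, and their paper is our point of departure. Recently, Bezhanishvili, Carai and Morandi \cite{BCM} compared these approaches and extended the duality of \cite{GvG} to all homomorphisms, again by passing to relations. As far as we know, $\La$ has remained the largest category for which a functional duality extending Stone--Priestley duality was available.

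After the preliminaries in Section~\ref{sec:prelim}, we show in Section~\ref{sec:duality} that such a duality exists for a strictly larger category $\Lb$ (Theorem~\ref{thm:main}). Its morphisms need only preserve those pairs of elements whose join and meet both behave distributively. The dual objects are compact polarities, with the same notion of morphism as in \cite{GvG}. In Section~\ref{sec:range} we characterize the categories between $\La$ and the category of all homomorphisms that can be dualized by functions in a way that extends Stone--Priestley duality (Theorem~\ref{thm:classification}). No assumption is made there on the shape of the dual objects; the proof rests on a rigidity property of a lattice built from a tree. It follows that $\Lb$ is the greatest such category that treats joins and meets alike (Corollary~\ref{cor:optimal}). In Section~\ref{sec:all} we keep all homomorphisms and functions, and drop every assumption about distributive lattices. We prove that a finite lattice then needs at least as many points as it has proper filters (Theorem~\ref{thm:bound}). Thus the Boolean algebra with $n$ atoms needs $2^n-1$ points, where Stone duality uses $n$.

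\section{Admissible sets and polarities}\label{sec:prelim}

In this section we fix notation and collect the basic facts that will be used later. We write $\Lat$ and $\DL$ for the categories of lattices and of distributive lattices, with all homomorphisms. Filters and ideals are non-empty and proper. A \emph{co-ideal} is the complement of an ideal, so that a prime filter is a filter which is also a co-ideal. We write $\Spec$ for the prime filter functor on $\DL$. References to numbered statements of \cite{GvG} follow the arXiv version.

The following notions are those of \cite[Definitions 3.1 and 3.19]{GvG}, and go back to Bruns and Lakser \cite{BL}.

\begin{dfn}
A finite subset $M$ of a lattice $L$ is \emph{join-admissible} if $a\wedge\bigvee M=\bigvee_{m\in M}(a\wedge m)$ for all $a\in L$. \emph{Meet-admissible} sets are defined order dually. A homomorphism is \emph{admissible} if it preserves both kinds of sets. These homomorphisms form the category $\La$.
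\end{dfn}

Finite chains, and finite subsets of distributive lattices, are admissible in both senses. In particular, $\DL$ is a full subcategory of $\La$.

A filter $x$ \emph{respects} a finite set $M$ if $\bigvee M\in x$ implies $M\cap x\neq\emptyset$. A co-ideal $y$ \emph{respects} $M$ if $M\subseteq y$ implies $\bigwedge M\in y$. Let $\Xa(L)$ be the set of filters that respect all join-admissible sets, and $\Ya(L)$ the set of co-ideals that respect all meet-admissible sets. The next lemma is a form of \cite[Lemma 3.4]{GvG}.

\begin{lem}\label{lem:between}
If a filter $F$ of $L$ is contained in a co-ideal $G$, then there are $x\in\Xa(L)$ and $y\in\Ya(L)$ with $F\subseteq x\subseteq G$ and $F\subseteq y\subseteq G$.
\end{lem}
\begin{proof}
By Zorn's lemma, let $x$ be maximal among the filters between $F$ and $G$. Suppose that $M$ is join-admissible, $\bigvee M\in x$ and $M\cap x=\emptyset$. By maximality, for each $m\in M$ there is $a_m\in x$ with $a_m\wedge m\notin G$. Put $a:=\bigwedge_{m\in M}a_m$. Then $a\wedge\bigvee M=\bigvee_{m\in M}(a\wedge m)$ belongs both to $x$ and to the ideal $L\setminus G$, a contradiction. The existence of $y$ is order dual.
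\end{proof}

A \emph{polarity} is a triple $(X,Y,R)$ with $R\subseteq X\times Y$. We view it as a bipartite graph on the disjoint union $V=X\sqcup Y$, and denote it simply by $V$. \emph{We always require that every vertex have a neighbour.} For $U\subseteq X$ and $W\subseteq Y$, put $\Diamond U:=R[U]$ and $\Box W:=\{x\in X\mid R[x]\subseteq W\}$.

\begin{dfn}
A \emph{cut} of $V$ is a subset $A\subseteq V$ such that $A\cap X=\Box(A\cap Y)$ and $A\cap Y=\Diamond(A\cap X)$. Equivalently:
\begin{itemize}
\item[(C1)] if $xRy$ and $x\in A$, then $y\in A$;
\item[(C2)] every vertex in $A$ has a neighbour in $A$, and every vertex outside $A$ has a neighbour outside $A$.
\end{itemize}
A pair of cuts $\{A,B\}$ is \emph{split} if $A\cup B$ and $A\cap B$ are cuts.
\end{dfn}

Since $\Diamond$ is left adjoint to $\Box$, the cuts form a lattice $\Cut(V)$ under inclusion, with bounds $\emptyset$ and $V$. Inclusion of cuts can be tested on $X$ alone, or on $Y$ alone. The meet $A\wedge B$ agrees with $A\cap B$ on $X$, and the join $A\vee B$ agrees with $A\cup B$ on $Y$. Order duality amounts to exchanging $X$ with $Y$ and complementing all cuts.

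If $L$ is a sublattice of $\Cut(V)$ and $v\in V$, we write
\[\varepsilon(v):=\{A\in L\mid v\in A\}.\]
This is a filter of $L$ when $v\in X$, and a co-ideal when $v\in Y$.

\begin{lem}\label{lem:union}
Let $M$ be a finite subset of a sublattice $L$ of $\Cut(V)$. If $\bigcup M$ is a cut, then $M$ is join-admissible in $L$. If $\bigcap M$ is a cut, then $M$ is meet-admissible in $L$.
\end{lem}
\begin{proof}
If $\bigcup M$ is a cut, then it equals $\bigvee M$. So, for $A\in L$, any $x\in X$ in $A\wedge\bigvee M$ lies in $A\wedge B$ for some $B\in M$. Hence $A\wedge\bigvee M\subseteq\bigvee_{B\in M}(A\wedge B)$, and the reverse inclusion always holds. The second statement is order dual.
\end{proof}

\section{Topological duality}\label{sec:duality}

In this section we introduce the category $\Lb$ and construct its dual. The idea is to ask the points of the dual space to respect only some of the admissible sets. This enlarges the spaces of non-distributive lattices, and allows more homomorphisms to act on them. Since we will need several choices of admissible sets, we carry out the construction for an arbitrary one.

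By a \emph{pair} we mean a set $\{a,b\}$, where $a=b$ is allowed. Join-admissible pairs have been studied under the name of distributive pairs; see, e.g., \cite{WJ}.

\begin{dfn}
A pair is \emph{biadmissible} if it is both join-admissible and meet-admissible. We write $\Lb$, $\Lj$ and $\Lm$ for the categories of lattices with the homomorphisms that preserve, respectively, biadmissible pairs, join-admissible pairs and meet-admissible pairs.
\end{dfn}

Clearly $\La\subseteq\Lj\cap\Lm\subseteq\Lb$. The first example below shows that the first inclusion is strict, even for finite modular lattices.

\begin{exa}[Lattices of subspaces]\label{exa:subspaces}
Let $\Sub(k^d)$ be the lattice of subspaces of $k^d$, for a field $k$ and $d\geq2$. If $a$ and $b$ are incomparable, choose $v\in a\setminus b$ and $w\in b\setminus a$. The line spanned by $v+w$ lies below $a\vee b$ and meets $a$ and $b$ trivially. So only comparable pairs are join-admissible. The lattice is isomorphic to its order dual, so the same holds for meet-admissible pairs. Therefore \emph{every} homomorphism out of $\Sub(k^d)$ lies in $\Lj\cap\Lm$.

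Now let $k$ be finite, and let $k'$ be a proper extension of $k$. The set of all lines is join-admissible in $\Sub(k^d)$. Its image under extension of scalars $\Sub(k^d)\to\Sub(k'^d)$ is not join-admissible, as is witnessed by any line not defined over $k$. So this homomorphism is not in $\La$.
\end{exa}

\begin{exa}[The pentagon]\label{exa:pentagon}
Let $N_5=\{0,a,b,c,1\}$, where $a<c$ and $b$ is a complement of both. The pair $\{c,b\}$ is join-admissible. It is not meet-admissible, since $a\vee(c\wedge b)=a$ and $(a\vee c)\wedge(a\vee b)=c$. So the inclusion of $\{0,c,b,1\}$ in $N_5$ lies in $\Lj$, but in neither $\Lm$ nor $\Lb$.
\end{exa}

\begin{dfn}
A \emph{marking} $\mu=(P,Q)$ assigns to every lattice $L$, invariantly under isomorphism, a set $P(L)$ of join-admissible subsets and a set $Q(L)$ of meet-admissible subsets. Let $X_\mu(L)$ be the set of filters that respect all members of $P(L)$, and $Y_\mu(L)$ the set of co-ideals that respect all members of $Q(L)$. We put
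\[V_\mu(L):=(X_\mu(L),Y_\mu(L),\subseteq),\qquad \hat a:=\{v\in V_\mu(L)\mid a\in v\}\quad(a\in L).\]
The category $\Lmu$ consists of all lattices, with those homomorphisms $h:L\to K$ for which $h^{-1}$ maps $X_\mu(K)$ into $X_\mu(L)$ and $Y_\mu(K)$ into $Y_\mu(L)$.
\end{dfn}

We single out four markings. In $\mathbf a$, the sets $P$ and $Q$ consist of all join-admissible and all meet-admissible sets. In $\mathbf b$, both consist of the biadmissible pairs. In $\mathbf j$, the set $P$ consists of the join-admissible pairs and $Q$ is empty, and $\mathbf m$ is order dual to $\mathbf j$. The last part of the next lemma shows that our notation is consistent.

\begin{lem}\label{lem:rep}
Let $\mu=(P,Q)$ be a marking and $L$ a lattice.
\begin{enumerate}
\item $V_\mu(L)$ is a polarity, and $a\mapsto\hat a$ embeds $L$ in $\Cut(V_\mu(L))$. Distinct elements of $L$ are separated by $X_\mu(L)$, and also by $Y_\mu(L)$.
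\item If all $x\in X_\mu(L)$ respect a finite set $M$, then $\bigcup_{m\in M}\hat m=\hat{\bigvee M}$, and $M$ is join-admissible. The order dual statement holds as well.
\item Every homomorphism that preserves $P$ and $Q$ lies in $\Lmu$. The converse holds for $\mu\in\{\mathbf a,\mathbf b,\mathbf j,\mathbf m\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Note that $\Xa(L)\subseteq X_\mu(L)$ and $\Ya(L)\subseteq Y_\mu(L)$. If $x\in X_\mu(L)$ and $a\notin x$, then Lemma~\ref{lem:between}, applied to $x\subseteq L\setminus{\downarrow}a$, gives a neighbour of $x$ which omits $a$. Dually, if $y\in Y_\mu(L)$ and $a\in y$, then $y$ has a neighbour which contains $a$. Taking $a=0$ and $a=1$, we see that all vertices have neighbours. It also follows that each $\hat a$ is a cut. The map $a\mapsto\hat a$ preserves meets because these are computed on filters, and joins because these are computed on co-ideals. If $a\nleq b$, then Lemma~\ref{lem:between}, applied to ${\uparrow}a\subseteq L\setminus{\downarrow}b$, gives a point of each sort in $\hat a\setminus\hat b$.

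(ii) The equality holds on $X_\mu(L)$ by assumption, and on $Y_\mu(L)$ because its members are co-ideals. Now apply (i) and Lemma~\ref{lem:union}.

(iii) For a homomorphism $h:L\to K$, a filter or co-ideal $v$ of $K$ respects $h[M]$ exactly when $h^{-1}(v)$ respects $M$. This gives the first statement. Together with (ii), it also shows that a morphism of $\Lmu$ sends members of $P(L)$ to join-admissible sets and members of $Q(L)$ to meet-admissible sets. This is the converse for the four markings listed.
\end{proof}

We now recall the ambient category of dual objects from \cite[Definitions 4.6 and 4.12]{GvG}, expressed in terms of cuts. A polarity carries the quasi-orders
\[x'\leq x\iff R[x']\subseteq R[x],\qquad y\leq y'\iff R^{-1}[y]\supseteq R^{-1}[y'].\]
Every cut is a downset for these.

\begin{dfn}
A \emph{totally separated compact polarity} (TSCP) is a polarity in which $X$ and $Y$ are compact topological spaces, such that:
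\begin{itemize}
\item[(T1)] both quasi-orders are partial orders;
\item[(T2)] $\Diamond U$ and $\Box W$ are clopen for all clopen downsets $U\subseteq X$ and $W\subseteq Y$;
\item[(T3)] whenever $xRy$ fails, some clopen cut contains $x$ and omits $y$.
\end{itemize}
A morphism $s:V_1\to V_2$ in the category $\TSCP$ is a pair of continuous functions $X_1\to X_2$ and $Y_1\to Y_2$, both written $s$, such that:
\begin{itemize}
\item[(M1)] $xR_1y$ implies $s(x)R_2s(y)$;
\item[(M2)] if $x'R_2s(y)$, then $s(z)\leq x'$ for some $z$ with $zR_1y$;
\item[(M3)] if $s(x)R_2y'$, then $y'\leq s(w)$ for some $w$ with $xR_1w$.
\end{itemize}
\end{dfn}

By (T2), the clopen cuts of a TSCP $V$ form a sublattice $\cL(V)$ of $\Cut(V)$.

\begin{lem}\label{lem:preimage}
If $s:V_1\to V_2$ is a morphism of $\TSCP$, then taking preimages gives a homomorphism $\cL(s):\cL(V_2)\to\cL(V_1)$.
\end{lem}
\begin{proof}
Let $A\in\cL(V_2)$. The set $s^{-1}(A)$ is clopen, and satisfies (C1) by (M1). If $s(x)\notin A$, then $s(x)R_2y'$ for some $y'\notin A$. As $A$ is a downset, the neighbour $w$ of $x$ given by (M3) has $s(w)\notin A$. Dually, by (M2), each $y\in s^{-1}(A)$ has a neighbour in $s^{-1}(A)$. So $s^{-1}(A)$ is a cut. Meets are preserved since they are computed on $X$, and joins since they are computed on $Y$.
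\end{proof}

The polarities dual to lattices will be singled out by a condition that is modelled on sobriety.

\begin{dfn}\label{dfn:sober}
Let $\mu=(P,Q)$ be a marking, $V$ a TSCP and $L=\cL(V)$. We call $V$ \emph{$\mu$-sober} if the following hold.
\begin{itemize}
\item[(S1)] $\bigcup M$ is a cut for each $M\in P(L)$, and $\bigcap M$ is a cut for each $M\in Q(L)$.
\item[(S2)] Let $C$ be a non-empty intersection of sets of the form $X\cap A$ with $A\in L$. Suppose that, for each $M\in P(L)$ with $C\subseteq\bigcup M$, some member of $M$ contains $C$. Then $C$ has a greatest element.
\item[(S3)] Let $C$ be a non-empty intersection of sets of the form $Y\setminus A$ with $A\in L$. Suppose that, for each $M\in Q(L)$ with $C\cap\bigcap M=\emptyset$, some member of $M$ is disjoint from $C$. Then $C$ has a least element.
\end{itemize}
\end{dfn}

For $\mu=\mathbf b$, condition (S1) says that biadmissible pairs of clopen cuts are split. By Lemma~\ref{lem:union}, the sets $M$ in (S2) and (S3) are then simply the split pairs of clopen cuts.

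We give $X_\mu(L)$ and $Y_\mu(L)$ the topologies they inherit from $2^L$. The next two propositions establish the duality on objects.

\begin{prop}\label{prop:objects}
For any lattice $L$, the polarity $V_\mu(L)$ is a $\mu$-sober TSCP, and $a\mapsto\hat a$ is an isomorphism from $L$ onto $\cL(V_\mu(L))$.
\end{prop}
\begin{proof}
Write $X$ and $Y$ for the two sorts. They are closed in $2^L$, hence compact, and each $\hat a$ is a clopen cut. This gives (T3). If $a\in x\setminus x'$, then $x'$ has a neighbour outside $\hat a$, which is not a neighbour of $x$. So $\leq$ is reverse inclusion on $X$, and dually on $Y$. This gives (T1).

Let $U\subseteq X$ be a clopen downset and $x\in U$. The directed intersection $\bigcap_{a\in x}(\hat a\cap X)={\downarrow}x$ is contained in $U$. By compactness, $\hat a\cap X\subseteq U$ for some $a\in x$. By compactness again, $U=X\cap\bigcup_{m\in M}\hat m$ for a finite set $M$. Hence
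\[\Diamond U=Y\cap\bigcup_{m\in M}\hat m=Y\cap\hat{\textstyle\bigvee M}.\]
This and its order dual give (T2). Taking for $U$ the part in $X$ of a clopen cut, we also see that every clopen cut is of the form $\hat a$. So the embedding of Lemma~\ref{lem:rep}(i) is onto $\cL(V_\mu(L))$.

Condition (S1) follows from Lemma~\ref{lem:rep}(ii). If $C$ is as in (S2), then $F:=\{a\mid C\subseteq\hat a\}$ is a filter. By (S1) and the hypothesis on $C$, it respects all members of $P(L)$, so $F\in X$. Since $C=\{x\in X\mid F\subseteq x\}$, the point $F$ is the greatest element of $C$. The proof of (S3) is order dual.
\end{proof}

\begin{prop}\label{prop:doubledual}
If $V$ is a $\mu$-sober TSCP, then $\varepsilon:V\to V_\mu(\cL(V))$ is an isomorphism in $\TSCP$.
\end{prop}
\begin{proof}
Put $L=\cL(V)$. By (S1), $\varepsilon$ maps $X$ into $X_\mu(L)$ and $Y$ into $Y_\mu(L)$, and it is clearly continuous. By (C1) and (T3), we have $xRy$ if and only if $\varepsilon(x)\subseteq\varepsilon(y)$. So $\varepsilon$ is injective on each sort, by (T1).

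Let $F\in X_\mu(L)$ and $C:=X\cap\bigcap F$. By compactness, a clopen cut $A$ contains $C$ if and only if $A\in F$. Hence $C$ is non-empty and satisfies the hypothesis of (S2). Let $x$ be its greatest element. Since cuts are downsets, $x\in A$ if and only if $C\subseteq A$, and so $\varepsilon(x)=F$. Dually, $\varepsilon$ maps $Y$ onto $Y_\mu(L)$. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. Thus $\varepsilon$ is a pair of homeomorphisms that preserves and reflects $R$.
\end{proof}

\begin{thm}\label{thm:general}
For every marking $\mu$, the category $\Lmu$ is dually equivalent to the full subcategory of $\TSCP$ on the $\mu$-sober polarities.
\end{thm}
\begin{proof}
Let $h:L\to K$ be a morphism of $\Lmu$, and define $V_\mu(h):V_\mu(K)\to V_\mu(L)$ by $v\mapsto h^{-1}(v)$. This map is continuous and satisfies (M1). For (M2), suppose that $x'\subseteq h^{-1}(y)$. Then ${\uparrow}h[x']$ is a filter contained in $y$, and Lemma~\ref{lem:between} gives $z\in X_\mu(K)$ between the two. So $z\subseteq y$ and $h^{-1}(z)\supseteq x'$, as required. Condition (M3) is order dual. Thus $V_\mu$ is a functor. The preimage of $\hat a$ under $V_\mu(h)$ is $\hat{h(a)}$, so the isomorphism of Proposition~\ref{prop:objects} is natural.

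Conversely, let $s:V_1\to V_2$ be a morphism of $\mu$-sober TSCPs and $h:=\cL(s)$. Then $h^{-1}(\varepsilon(v))=\varepsilon(s(v))$ for all $v\in V_1$. By Proposition~\ref{prop:doubledual}, this equation shows both that $h$ lies in $\Lmu$ and that $\varepsilon$ is a natural isomorphism.
\end{proof}

All pairs in a distributive lattice are biadmissible, and a filter or co-ideal that respects all pairs is a prime filter. We therefore obtain our main duality theorem.

\begin{thm}\label{thm:main}
The category $\Lb$, which strictly contains $\La$, is dually equivalent to the full subcategory of $\TSCP$ on the $\mathbf b$-sober polarities. The dual of a distributive lattice $D$ is $(\Spec D,\Spec D,\subseteq)$ with the Priestley topology, and the dual of a homomorphism between distributive lattices is its Priestley dual on each sort.
\end{thm}

\begin{rem}
By the universal property of the distributive envelopes \cite[Definition 3.2]{GvG}, their prime filters correspond to the members of $\Xa(L)$ and $\Ya(L)$. Thus the case $\mu=\mathbf a$ of Theorem~\ref{thm:general} is the duality of \cite{GvG}, whose dual polarity $\Va(L)$ is a closed subpolarity of $V_{\mathbf b}(L)$. The case $\mu=\mathbf j$ is a duality for $\Lj$ in which only the first sort reduces to $\Spec$ on $\DL$.
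\end{rem}

\section{The range of functional duality}\label{sec:range}

In this section we prove that Theorem~\ref{thm:main} is optimal. In order to cover every possible choice of dual objects, we retain only their underlying sets.

\begin{dfn}
An \emph{intermediate category} is a subcategory $\cC$ of $\Lat$ that contains $\La$. It is \emph{order-symmetric} if, together with any $h:L\to K$, it contains $h:L^\op\to K^\op$. A \emph{spectrum} on $\cC$ is a faithful functor $S:\cC^\op\to\Set$ whose restriction to $\DL$ is naturally isomorphic to $I\times\Spec$, for some set $I$.
\end{dfn}

Any duality whose morphisms are functions and which extends Stone--Priestley duality yields a spectrum, by forgetting structure. The set $I$ allows for several sorts. For instance, $X_{\mathbf b}\sqcup Y_{\mathbf b}$ is a spectrum on $\Lb$ with $|I|=2$, and $X_{\mathbf j}$ is a spectrum on $\Lj$ with $|I|=1$.

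Let $F_2$ be the free bounded lattice on two generators. It has six elements and is distributive, and the generators form its only incomparable pair. For $a,b\in L$, let $k_{a,b}:F_2\to L$ send the generators to $a$ and $b$. We call $\{a,b\}$ a \emph{$\cC$-pair} if $k_{a,b}$ lies in $\cC$. Since $h\circ k_{a,b}=k_{h(a),h(b)}$, morphisms of $\cC$ preserve $\cC$-pairs. A subset of $F_2$ with no greatest element is either empty or has the two generators as its maximal elements, and dually. Hence $k_{a,b}$ is admissible exactly when $\{a,b\}$ is biadmissible. In particular, all biadmissible pairs are $\cC$-pairs.

We also write $k_a:\mathbf 3\to L$ for the homomorphism from the three-element chain which sends the middle element to $a$. It is always admissible. We first use these maps to turn abstract points into subsets of the lattice.

\begin{lem}\label{lem:trace}
Let $S$ be a spectrum on an intermediate category $\cC$. To each $z\in S(L)$ one can assign an upset $\tau(z)\subseteq L$, called its \emph{trace}, in such a way that:
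\begin{enumerate}
\item $\tau(S(h)(z))=h^{-1}(\tau(z))$ for every morphism $h$ of $\cC$ with codomain $L$;
\item for every $\cC$-pair $\{a,b\}$, if $a\vee b\in\tau(z)$ then $a\in\tau(z)$ or $b\in\tau(z)$, and if $a,b\in\tau(z)$ then $a\wedge b\in\tau(z)$;
\item any two distinct elements of $L$ are separated by a trace.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $S$ with $I\times\Spec$ on $\DL$. Write $S(k_a)(z)=(i,\pi)$, and put $a$ in $\tau(z)$ when the prime filter $\pi$ contains the middle element of $\mathbf 3$. Then (i) follows from $h\circ k_a=k_{h(a)}$. If $L$ is distributive, the trace of $(i,\pi)\in S(L)$ is $\pi$. So, by (i), $k_{a,b}^{-1}(\tau(z))$ is a prime filter of $F_2$ for every $\cC$-pair $\{a,b\}$. This gives (ii). Applied to comparable pairs, it shows that $\tau(z)$ is an upset.

If $a\neq b$, then faithfulness gives $z$ with $S(k_a)(z)\neq S(k_b)(z)$. These two points have the same component in $I$, because $k_a$ and $k_b$ agree on the sublattice $\{0,1\}$ of $\mathbf 3$. So their prime filters differ, which gives (iii).
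\end{proof}

A trace need not be a filter or a co-ideal, as far as these properties show. The heart of the proof is a lattice in which certain traces are forced to be one or the other.

Let $\kappa$ be an infinite cardinal, and let $T$ be the tree in which every vertex has $\kappa$ neighbours. Its bipartition $T=X\sqcup Y$ makes it a polarity. Fix an edge $x_0Ry_0$. Deleting this edge leaves two components, $T_0\ni x_0$ and $T_1\ni y_0$. We put
\[A:=T_0\setminus\{x_0\},\qquad A^+:=T_0\cup\{y_0\},\]
and write $N[v]$ for the set consisting of $v$ and its neighbours. By (C1) and (C2), the sets $A$, $A^+$ and $T_1$ are cuts, and so are $N[x]$ for $x\in X$ and $T\setminus N[y]$ for $y\in Y$.

\begin{lem}\label{lem:tree}
Let $p$ be an upset of $\Cut(T)$ such that, for every split pair $\{C,D\}$,
\begin{align}
C\cup D\in p&\implies C\in p\text{ or }D\in p,\label{eq:join}\\
C,D\in p&\implies C\cap D\in p.\label{eq:meet}
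\end{align}
If $A\notin p$ and $A^+\in p$, then $p=\varepsilon(x_0)$ or $p=\varepsilon(y_0)$.
\end{lem}
\begin{proof}
Suppose that we exchange $X$ with $Y$ and replace $p$ by $p':=\{T\setminus C\mid C\in\Cut(T)\setminus p\}$. The roles of $A$, $A^+$ and $T_1$ are then taken by $T\setminus A^+$, $T\setminus A$ and $T_0$, so the hypotheses are preserved. Moreover, $T_1\in p$ if and only if $T_0\notin p'$. It is therefore enough to assume $T_1\notin p$ and prove that $p=\varepsilon(x_0)$.

First let $C$ be a cut with $x_0\notin C$. By (C2), $x_0$ has a neighbour $y\notin C$. By (C1), $C$ is contained in the cut $W:=T\setminus N[y]$. Since $x_0\notin W$, each connected component of $W$ lies in $A$ or in $T_1$. By (C1) and (C2), any union of components of a cut is again a cut. So $W\cap A$ and $W\cap T_1$ are disjoint cuts with union $W$, and they form a split pair. Neither belongs to $p$, because $A$ and $T_1$ do not. By \eqref{eq:join}, $W\notin p$, and hence $C\notin p$.

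Next let $C$ be a cut with $x_0\in C$. Then $N[x_0]\subseteq C$, so it suffices to show that $N[x_0]\in p$. The components of $A\setminus N[x_0]$ are the subtrees that hang from the neighbours $y\neq y_0$ of $x_0$. Divide these components into two classes, with unions $E_1$ and $E_2$, so that each such $y$ has neighbours in both $E_1$ and $E_2$.

For $i=1,2$, the sets $A^+\setminus E_i$ and $A\setminus E_i$ are cuts. Indeed, removing $E_i$ only creates boundary edges whose inner end is one of the vertices $y\in Y$ above, and each such $y$ keeps a neighbour in $E_{3-i}$. Now
\[(A^+\setminus E_i)\cup A=A^+,\qquad (A^+\setminus E_i)\cap A=A\setminus E_i.\]
So $\{A^+\setminus E_i,A\}$ is split, and \eqref{eq:join} gives $A^+\setminus E_i\in p$. Finally, the cuts $A^+\setminus E_1$ and $A^+\setminus E_2$ have union $A^+$ and intersection $N[x_0]$. They form a split pair, and \eqref{eq:meet} gives $N[x_0]\in p$.
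\end{proof}

To transfer this to other lattices, we use the unravelling construction of modal logic \cite{BRV}.

\begin{lem}\label{lem:unravel}
Let $L$ be a lattice with $|\Va(L)|\leq\kappa$. For every $x\in\Xa(L)$ there is an admissible homomorphism $h:L\to\Cut(T)$ with $h^{-1}(\varepsilon(x_0))=x$. The same holds for every $y\in\Ya(L)$, with $y_0$ in place of $x_0$.
\end{lem}
\begin{proof}
Root $T$ at $x_0$, and define $\pi:T\to\Va(L)$ by recursion on the distance to the root. Put $\pi(x_0):=x$. Once $\pi(t)$ is defined, map the $\kappa$ children of $t$ onto the non-empty set of neighbours of $\pi(t)$. Then $\pi$ preserves the two sorts, and maps the neighbours of each vertex onto the neighbours of its image. Hence $\pi^{-1}$ commutes with $\Diamond$ and $\Box$, and $h(a):=\pi^{-1}(\hat a)$ defines a homomorphism $L\to\Cut(T)$. We have $x_0\in h(a)$ exactly when $a\in x$.

If $M\subseteq L$ is join-admissible, then $\bigcup h[M]=h(\bigvee M)$ by Lemma~\ref{lem:rep}(ii). So $h[M]$ is join-admissible by Lemma~\ref{lem:union}. Meet-admissible sets, and the statement about $y$, are treated dually.
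\end{proof}

We can now show that every spectrum must contain one of the two spaces of \cite{GvG}, and that it is the same one for all lattices.

\begin{prop}\label{prop:rigid}
Let $S$ be a spectrum on an intermediate category. Then either every member of $\Xa(L)$ is a trace, for all lattices $L$, or every member of $\Ya(L)$ is a trace, for all lattices $L$.
\end{prop}
\begin{proof}
Suppose that neither $x\in\Xa(L)$ nor $y\in\Ya(K)$ is a trace. For large enough $\kappa$, Lemma~\ref{lem:unravel} gives admissible homomorphisms $h:L\to\Cut(T)$ and $g:K\to\Cut(T)$ with $h^{-1}(\varepsilon(x_0))=x$ and $g^{-1}(\varepsilon(y_0))=y$. By Lemma~\ref{lem:trace}(iii), there is $z\in S(\Cut(T))$ whose trace contains $A^+$ and omits $A$. Split pairs are biadmissible by Lemma~\ref{lem:union}, so $\tau(z)$ satisfies \eqref{eq:join} and \eqref{eq:meet} by Lemma~\ref{lem:trace}(ii). By Lemma~\ref{lem:tree}, $\tau(z)$ is $\varepsilon(x_0)$ or $\varepsilon(y_0)$. By Lemma~\ref{lem:trace}(i), either $x$ is the trace of $S(h)(z)$ or $y$ is the trace of $S(g)(z)$, a contradiction.
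\end{proof}

\begin{thm}\label{thm:classification}
For an intermediate category $\cC$, the following are equivalent:
\begin{enumerate}
\item there is a spectrum on $\cC$;
\item either all $\cC$-pairs are join-admissible, or all $\cC$-pairs are meet-admissible;
\item $\cC\subseteq\Lmu$ for a marking $\mu$ such that $X_\mu$ or $Y_\mu$ restricts to $\Spec$ on $\DL$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii). Suppose that the first alternative of Proposition~\ref{prop:rigid} holds. By Lemma~\ref{lem:trace}(ii), every $x\in\Xa(L)$ respects every $\cC$-pair of $L$. By Lemma~\ref{lem:rep}(ii), these pairs are join-admissible. The second alternative is order dual.

(ii) $\Rightarrow$ (iii). Suppose that all $\cC$-pairs are join-admissible; the other case is dual. Let $P(L)$ be the set of $\cC$-pairs of $L$, and let $Q(L)$ be empty. Isomorphisms lie in $\cC$, so $\mu=(P,Q)$ is a marking. By Lemma~\ref{lem:rep}(iii), $\cC\subseteq\Lmu$. In a distributive lattice $D$ all pairs are $\cC$-pairs, so $X_\mu(D)=\Spec D$.

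(iii) $\Rightarrow$ (i). The functors $X_\mu$ and $Y_\mu$ are faithful, by Lemma~\ref{lem:rep}(i).
\end{proof}

Thus, whenever a spectrum exists at all, $\cC$ is already covered by one of the full topological dualities of Theorem~\ref{thm:general}. The optimality of Theorem~\ref{thm:main} now follows, in two senses.

\begin{cor}\label{cor:optimal}
Let $\cC$ be an intermediate category.
\begin{enumerate}
\item If $\cC$ is order-symmetric, then it has a spectrum if and only if $\cC\subseteq\Lb$.
\item There is a functor $W:\cC^\op\to\TSCP$ such that $\cL\circ W$ is naturally isomorphic to the inclusion $\cC\to\Lat$ and $W(D)\cong(\Spec D,\Spec D,\subseteq)$ for all distributive $D$, if and only if $\cC\subseteq\Lb$.
\end{enumerate}
\end{cor}
\begin{proof}
Both `if' statements follow from Theorem~\ref{thm:main}. For the converses it is enough to show that all $\cC$-pairs are biadmissible. Indeed, the $\cC$-pairs are then exactly the biadmissible pairs, and morphisms of $\cC$ preserve them.

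(i) A $\cC$-pair of $L$ is also a $\cC$-pair of $L^\op$. So the two alternatives in Theorem~\ref{thm:classification}(ii) are equivalent, and both hold.

(ii) Every pair of clopen cuts of $W(F_2)$ is split. By Lemma~\ref{lem:preimage}, so is its preimage under $W(k_{a,b})$, for any $\cC$-pair $\{a,b\}$. By Lemma~\ref{lem:union}, $\{a,b\}$ is biadmissible.
\end{proof}

If the symmetry between joins and meets is abandoned, there is no longer a single best category.

\begin{cor}\label{cor:onesided}
Both $\Lj$ and $\Lm$ are maximal among the intermediate categories that have a spectrum. In particular, there is no greatest such category, and $\Lat$ has no spectrum.
\end{cor}
\begin{proof}
We know that $X_{\mathbf j}$ is a spectrum on $\Lj$. Suppose that $\cC\supseteq\Lj$ has a spectrum. If $\{a,b\}$ is join-admissible, then $k_{a,b}$ lies in $\Lj$, so $\{a,b\}$ is a $\cC$-pair. By Example~\ref{exa:pentagon}, not all $\cC$-pairs are meet-admissible. By Theorem~\ref{thm:classification}, the $\cC$-pairs are therefore exactly the join-admissible pairs, and $\cC\subseteq\Lj$. The case of $\Lm$ is dual, and $\Lj\neq\Lm$ by the same example.
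\end{proof}

\section{Dualities for all homomorphisms}\label{sec:all}

By Corollary~\ref{cor:onesided}, a functional duality for all of $\Lat$ cannot agree with $\Spec$ on distributive lattices. One might still hope that it could stay close to $\Spec$. In this section we show that it can never use fewer points than the space of all proper filters, on any finite lattice. The proof is by linear algebra inside a homogeneous lattice.

We use J\'onsson's amalgamation of lattices \cite{Jon}, in the following form. Let $N_1$ and $N_2$ be finite lattices whose intersection $H$ is a sublattice of both. Order $N_1\cup N_2$ by keeping the two given orders and, for $u$ in one lattice and $v$ in the other, declaring $u\leq v$ when $u\leq a\leq v$ for some $a\in H$. The MacNeille completion of this poset is the \emph{amalgam} of $N_1$ and $N_2$ over $H$. It is a finite lattice that contains $N_1$ and $N_2$ as sublattices. Each of its elements is both a join and a meet of elements of $N_1\cup N_2$.

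Consequently, the non-trivial finite lattices have a Fra\"iss\'e limit $U$ (see \cite[Section 7.1]{Hod}, and \cite{Gst} for more on this lattice). It is a non-trivial, locally finite lattice with the following \emph{extension property}: if $N$ is a sublattice of a finite lattice $N'$, then every embedding $N\to U$ extends to an embedding $N'\to U$.

For a lattice $N$, put $N^\circ:=N\setminus\{0,1\}$. Let $B$ be the four-element Boolean lattice, with atoms $\alpha$ and $\beta$.

\begin{dfn}
For $n\geq0$, an \emph{$n$-cube} in $N$ is an injective map $e:B^n\to N^\circ$ that preserves binary meets and joins. For a function $c:U\to\mathbb Q$ and an $n$-cube $e$ in $U$, we put
\[\Delta c(e):=\sum_{w\in\{\alpha,\beta\}^n}(-1)^{|w|}\,c(e(w)),\]
where $|w|$ is the number of coordinates of $w$ equal to $\beta$.
\end{dfn}

An $n$-cube is the same as an embedding of the lattice $B^n_+$ obtained by adding new bounds to $B^n$. A $0$-cube is just an element of $N^\circ$.

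\begin{lem}\label{lem:cubes}
If $\Delta c$ vanishes on all $n$-cubes in $U$, for some $n\geq1$, then $c$ is constant on $U^\circ$.
\end{lem}
\begin{proof}
We show, for $n\geq0$, that if $\Delta c$ vanishes on all $(n+1)$-cubes, then it is constant on $n$-cubes. When $n\geq1$ this constant is $0$, since exchanging $\alpha$ and $\beta$ in the first coordinate changes the sign of $\Delta c$. The lemma then follows by descending induction.

Call $n$-cubes $e$ and $e'$ \emph{parallel} if they are the faces $E(-,\alpha)$ and $E(-,\beta)$ of an $(n+1)$-cube $E$. In that case $\Delta c(e)-\Delta c(e')=\Delta c(E)=0$. Let $N$ be a finite sublattice of $U$. The extension property, applied to the amalgam of $N$ and $B^n_+$ over $\{0,1\}$, gives an $n$-cube $f$ in $U$ whose values are complements of all elements of $N^\circ$. We will show that $\Delta c(e)=\Delta c(f)$ for every $n$-cube $e$ in $N$. This suffices, because any two cubes lie in a common finite sublattice.

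Let $N_1$ be the amalgam of $N$ with a copy of $B^{n+1}_+$, where the bounds are identified and $e$ is identified with the $\alpha$-face. Let $e_1$ be the $\beta$-face. No element of one face is comparable with an element of the other, so the values of $e_1$ are incomparable with all elements of $N^\circ$. In the same way, let $N_2$ be the amalgam of $N_1$ with a second copy $K$ of $B^{n+1}_+$, whose $\alpha$-face is identified with $e_1$. The values of its $\beta$-face $e_2$ are incomparable with all elements of $N_1^\circ$.

Let $u\in N^\circ$, let $v$ be a value of $e_2$, and let $r\in N_1\cup K$ lie below both. If $r\in N_1$, then $r\leq v$ forces $r=0$. If $r\in K$, then $r\leq a\leq u$ for some $a$ that is a bound or a value of $e_1$, which forces $r=a=0$. Hence $u\wedge v=0$ in $N_2$, and dually $u\vee v=1$.

It follows that $N\cup e_2[B^n]$ is a sublattice of $N_2$. It embeds in $U$ by the map that fixes $N$ and sends $e_2(w)$ to $f(w)$. Extend this embedding to $N_2$. Then $e$ is parallel to the image of $e_1$, which is parallel to $f$. So $\Delta c(e)=\Delta c(f)$.
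\end{proof}

\begin{thm}\label{thm:bound}
Let $S:\Lat^\op\to\Set$ be any faithful functor. Then $|S(L)|\geq|L|-1$ for every finite lattice $L$. The functor of proper filters attains this bound for all finite $L$.
\end{thm}
\begin{proof}
The proper filters of a finite lattice are the sets ${\uparrow}a$ with $a\neq0$. Proper filters separate the elements of any lattice, so they define a faithful functor. This proves the last statement.

For the bound, we may assume that $L$ is non-trivial. Choose distinct $u,v\in U^\circ$. By faithfulness, there is $z\in S(U)$ with $S(k_u)(z)\neq S(k_v)(z)$. Choose a function $\varphi:S(\mathbf 3)\to\mathbb Q$ that separates these two points, and define
\[c(a):=\varphi(S(k_a)(z))\quad(a\in U),\qquad \varphi_t:=\varphi\circ S(k_t):S(L)\to\mathbb Q\quad(t\in L^\circ).\]
Then $c$ is not constant on $U^\circ$. We claim that the constant function $1$ and the functions $\varphi_t$ are linearly independent. There are $|L|-1$ of them, so the theorem will follow.

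Suppose that $\lambda+\sum_{s\in L^\circ}\lambda_s\varphi_s=0$. Evaluating at $S(h)(z)$, we get
\begin{equation}\label{eq:relation}
\lambda+\sum_{s\in L^\circ}\lambda_s\,c(h(s))=0\qquad\text{for every homomorphism }h:L\to U.
\end{equation}
Such homomorphisms exist, so it is enough to show that $\lambda_t=0$ for each $t\in L^\circ$.

Fix $t$, and list the other elements of $L$ as $s_1,\dots,s_n$. For each $i$, amalgamating two copies of $L$ over $\{0,s_i,1\}$ gives homomorphisms $g,g'$ from $L$ into a finite lattice $K$ which agree at $s_i$ and differ at $t$. Put $K_i:=K\times K$, $g_i^\alpha:=(g,g')$ and $g_i^\beta:=(g',g)$. These two maps agree at $s_i$. Their values at $t$ are incomparable, and so generate a copy $B_i$ of $B$ under binary meet and join. For $w\in\{\alpha,\beta\}^n$, let
\[h_w:=(\id,g_1^{w_1},\dots,g_n^{w_n}):L\to K^*:=L\times K_1\times\dots\times K_n.\]
Since $t\in L^\circ$, the set $\{t\}\times B_1\times\dots\times B_n$ is the image of an $n$-cube in $K^*$ that sends each $w\in\{\alpha,\beta\}^n$ to $h_w(t)$.

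Let $e$ be any $n$-cube in $U$. By the extension property, there is an embedding $j:K^*\to U$ with $j(h_w(t))=e(w)$ for all $w\in\{\alpha,\beta\}^n$. Apply \eqref{eq:relation} to $j\circ h_w$, multiply by $(-1)^{|w|}$, and sum over $w$. The constant term cancels. So does the term for each $s_i\in L^\circ$, because $h_w(s_i)$ does not depend on $w_i$. What remains is $\lambda_t\,\Delta c(e)=0$. By Lemma~\ref{lem:cubes}, $\Delta c(e)\neq0$ for some $e$, and hence $\lambda_t=0$.
\end{proof}

\section*{Conclusion}

We have located both ends of the trade-off between the size of the dual spaces and the supply of functional morphisms. If distributive lattices are to keep their prime filter spaces, then the duality of \cite{GvG} extends from $\La$ to $\Lb$, and no further without breaking the symmetry between joins and meets. If all homomorphisms are to be dual to functions, then no finite lattice can have fewer points than it has proper filters.

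Two questions are not addressed by these results. First, Theorem~\ref{thm:classification} concerns categories that contain $\La$, and says nothing about those which exchange some admissible homomorphisms for others. Second, it gives a criterion for having a spectrum, but not a list of the maximal categories that satisfy it. It would be interesting to know how many there are besides $\Lj$ and $\Lm$.

\end{document}
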